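\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title{A short proof of H\"older regularity at the boundary of
two-dimensional sliding almost minimal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{Fang}, Yangqin Fang showed that a two-dimensional sliding almost
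minimal set in a $C^1$ domain of $\R^3$, if it contains the boundary, is
biH\"older equivalent to a sliding minimal cone near each boundary point. We
give a much shorter proof. One competitor, which pushes the set into the
boundary, determines all the sliding minimal sets in a half space that contain
the boundary plane, whether or not they are cones. The theorem then follows from
compactness and the Reifenberg theorem of David, De Pauw and Toro. We need no
monotonicity formula at the boundary and no Dini condition on the gauge function.
\end{abstract}

\section{Introduction}

In \cite{DavidSliding}, Guy David developed the general theory of almost minimal
sets that may slide along a boundary, as a soap film slides along a wall. Away
from the boundary, the two-dimensional ones in $\R^3$ are described by the
theorem of Jean Taylor \cite{Taylor}. David reproved its biH\"older part in
\cite{DavidHolder}, by approximating the set with cones at all places and scales
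and applying the Reifenberg theorem of \cite{DDT}.

In \cite{Fang}, Yangqin Fang carried this scheme to the boundary, for sets that
contain a $C^1$ boundary surface and lie on one side of it. This is the theorem
that we prove again here. We know of no other proof of it; the $C^{1,\beta}$
theorem of \cite{FangC1}, which has stronger hypotheses, takes it as an input.
Cavallotto \cite{Cavallotto} has studied the cones that appear when area on the
wall is weighted, and De Lellis and Glaudo \cite{DG} those that appear when the
boundary is a curve.

We first fix the terminology, which is that of \cite{Fang}. We call
$h:[0,\infty]\to[0,\infty]$ a gauge function if it is nondecreasing and tends to
$0$ at $0$. Let $\Sigma\subset\R^3$ be a closed $C^1$ domain, that is, a closed
set which lies locally on one side of the $C^1$ surface $\partial\Sigma$, and
let $U\subset\R^3$ be open.

\begin{definition}
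A $\delta$-sliding-deformation in $U$ is a family of maps $\varphi_t:U\to U$,
$0\le t\le1$, jointly continuous in $(t,z)$, with $\varphi_0=\id$ and
$\varphi_1$ Lipschitz, which send $\Sigma\cap U$ into $\Sigma$ and
$\partial\Sigma\cap U$ into $\partial\Sigma$, and such that
$\bigcup_t\big(W_t\cup\varphi_t(W_t)\big)$ is relatively compact in $U$ and has
diameter less than $\delta$. Here $W_t=\{z\mid\varphi_t(z)\ne z\}$.

A set $E\subset\Sigma$, closed and of locally finite $\HH$ measure in $U$, is
$(U,h)$-sliding-almost-minimal if for all $\delta>0$ and all such deformations
\[
\HH(E\cap W_1)\le\HH(\varphi_1(E\cap W_1))+h(\delta)\delta^2 .
\]
When $U=\R^3$ and $h=0$ we call $E$ sliding minimal in $\Sigma$, and simply
minimal if moreover $\Sigma=\R^3$.
\end{definition}

In \cite{Fang} deformations are not explicitly asked to preserve $\Sigma$.
Asking it can only weaken the hypothesis on $E$. For sliding minimal sets in a
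half space it changes nothing, since one can compose with the nearest point
projection onto the half space. As in \cite{Fang}, all our (almost) minimal sets
are reduced: $\HH(E\cap B(y,r))>0$ for $y\in E$ and $r>0$. We put
\[
\begin{gathered}
\theta_E(y,r)=\frac{\HH(E\cap B(y,r))}{\pi r^2},\\
d_{y,r}(E,F)=\frac1r\max\Big\{\sup_{z\in E\cap B(y,r)}\dist(z,F),
\sup_{z\in F\cap B(y,r)}\dist(z,E)\Big\},
\end{gathered}
\]
and say that $X_k$ converges to the closed set $X$ if $d_{0,R}(X_k,X)\to0$ for
all $R$. The following statement contains Theorem 6.1 of \cite{Fang}.

\begin{theorem}\label{mainthm}
Let $\Sigma\subset\R^3$ be a closed $C^1$ domain, $x\in\partial\Sigma$, $U$ an
open neighborhood of $x$, and $h$ any gauge function. Let $E$ be
$(U,h)$-sliding-almost-minimal, with $\partial\Sigma\subset E\subset\Sigma$.
Denote by $\Omega$ the half space tangent to $\Sigma$ at $x$, and by $L$ its
boundary. For every $\tau\in(0,1)$ there are a radius $\rho\in(0,1/3)$, a
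sliding minimal cone $Z$ in $\Omega$ centered at $x$, and a map $\phi$ defined
on $B(x,3\rho/2)\cap\Omega$, such that
\begin{equation}\label{eq:main}
\begin{gathered}
\phi(z)\in\partial\Sigma\text{ for }z\in L,\qquad
\|\phi-\id\|_\infty\le\tau\rho,\\
(1+\tau)^{-1}|z-y|^{1+\tau}\le|\phi(z)-\phi(y)|\le(1+\tau)|z-y|^{\frac1{1+\tau}},\\
B(x,\rho)\cap\Sigma\subset\phi\big(B(x,3\rho/2)\cap\Omega\big)
\subset B(x,2\rho)\cap\Sigma,\\
E\cap B(x,\rho)\subset\phi\big(Z\cap B(x,3\rho/2)\big)\subset E\cap B(x,2\rho).
\end{gathered}
\end{equation}
\end{theorem}

From now on we use coordinates in which
\[
x=0,\qquad\Omega=\{z\in\R^3\mid z_3\ge0\},\qquad L=\{z\in\R^3\mid z_3=0\}.
\]
A cone of type $\Y$ consists of three half planes meeting at $120^\circ$ along a
line, its spine. A cone of type $\T$ is the cone over the edges of a regular
tetrahedron, from its center. We call \emph{standard cone} any set
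$L\cup(V\cap\Omega)$, where $V$ is empty, or a vertical plane, or a cone of type
$\Y$ with vertical spine. The cone $Z$ in the theorem will be standard.

The main step is Theorem \ref{thm:halfspace}: \emph{every} sliding minimal set
in $\Omega$ that contains $L$ is a standard cone. The reason is that if we lower
the set a little, whatever reaches $L$ is absorbed at no cost, while in
dimension two a translation can be cut off almost for free. Since this applies
to all limits of rescalings of $E$, even with moving centers, we never have to
show beforehand that a limit is a cone. This replaces the classification of
cones through spherical nets in \cite[Sections 2 and 3]{Fang}, and the density
analysis in \cite[Sections 5 and 6]{Fang}. That analysis rests on almost
monotonicity, for which one needs $\int_0h(t)\,dt/t<\infty$; we only use
$h(t)\to0$. Finally, we apply the Reifenberg theorem to $E$ itself, with
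$\partial\Sigma$ as part of the set. So we do not need the symmetric version of
its construction in \cite[Section 4]{Fang}.

The results that we quote are David's limit theorem (Theorem \ref{thm:limit}),
classical facts on minimal sets without boundary (Theorem \ref{thm:interior}),
and the Reifenberg theorem (Theorem \ref{thm:DDT}). No result of \cite{Fang} is
used.

Several ideas are borrowed. The closest precedent for our competitor is in
\cite{Cavallotto}, where half of a cone of type $\T$ is improved by pushing its
tip onto the wall and bending its faces, after a construction of Brakke
\cite{Brakke}. The logarithmic cutoff is classical for stable minimal surfaces,
and Savin and Valdinoci \cite{SV} apply it to translations of minimizers. The
one-dimensional analogue of Theorem \ref{thm:halfspace} is
\cite[Proposition 2.2]{Fang}. Lemma \ref{le:entire} is known, and its parity
argument comes from \cite{DavidHolder}; see also \cite{Liang}. For the use of
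limits with moving centers to check Reifenberg conditions see \cite{BL}. The
choice of a last bad radius in Lemma \ref{le:density} is a standard device,
found for instance in \cite{Preiss}.

\section{Two dimensional minimal sets and their limits}

We begin with David's limit theorem, in the form that we need.

\begin{theorem}[\cite{DavidSliding}]\label{thm:limit}
Let $D$ be $\Omega$ or $\R^3$, and let $X_k$ be sets that contain $0$. Suppose
that for all $R,\varepsilon>0$ the following holds for $k$ large. In $B(0,R)$
the set $X_k$ is closed, reduced, of finite measure, and satisfies
$\partial D\subset X_k\subset D$; and
\begin{equation}\label{eq:quasi}
\HH(X_k\cap W_1)\le(1+\varepsilon)\HH(\varphi_1(X_k\cap W_1))+\varepsilon\delta^2
\end{equation}
for every $\delta>0$ and every $\delta$-sliding-deformation in $B(0,R)$, with
$\Sigma=D$. Then a subsequence converges to a reduced sliding minimal set $X$ in
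$D$. This set is rectifiable, $\HH(X\cap B(0,r))\le Cr^2$ for all $r$, and along
the subsequence
\begin{equation}\label{eq:measure}
\HH(X\cap O)\le\liminf\HH(X_k\cap O),\quad
\limsup\HH(X_k\cap K)\le\HH(X\cap K)
\end{equation}
for all bounded open sets $O$ and compact sets $K$.
\end{theorem}

This collects Theorem 10.8, Theorem 5.16, Proposition 4.1, Theorem 10.97 and
Lemma 22.3 of \cite{DavidSliding}, which concern quasiminimal sets, applied with
$\varepsilon\to0$. There a deformation is defined only on $X_k$, and takes place
in a ball $B$ of some radius $r$. This makes no difference. Extend
$v=\varphi_1-\id$ to a Lipschitz map on $\R^3$ with $|v|\le2r$ and $v=0$ outside
$2B$, and if $D=\Omega$ replace $v_3$ by $\max\{v_3,-|z_3|\}$. Since $X_k$
contains $\partial D\cap2B$, the maps $\id+tv$ form a $9r$-sliding-deformation,
and $\id+v=\varphi_1$ on $X_k$.

\begin{theorem}\label{thm:interior}
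Let $X$ be a minimal set in $\R^3$ and $y\in X$.
\begin{enumerate}
\item[(i)] {\rm\cite[Sections 5 and 6]{DavidHolder}} The function
$\theta_X(y,\cdot)$ is nondecreasing. If it is constant, then $X$ is a cone
centered at $y$.
\item[(ii)] {\rm\cite{Taylor}} If $X$ is a cone centered at $y$, then it is a
plane or a cone of type $\Y$ or $\T$. Its density at $y$ is $1$, $\frac32$ or
$\frac3\pi\arccos(-\frac13)=1.82\ldots$ respectively.
\item[(iii)] {\rm\cite[Section 8]{Allard}} If $X$ has density $1$ at $y$, it is
a smooth surface near $y$. If minimal sets converge to $X$ as in Theorem
\ref{thm:limit}, and $X$ is a plane near $y$, then near $y$ they are eventually
graphs over this plane, and converge in $C^1$.
\end{enumerate}
\end{theorem}

Denote by $\theta_X(y)$ and $\theta_X(\infty)$ the limits of $\theta_X(y,r)$ as
$r\to0$ and $r\to\infty$; the second does not depend on $y$. By Theorem
\ref{thm:limit} and (i), if $r_k$ tends to $0$ or to $\infty$, a subsequence of
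$r_k^{-1}(X-y)$ converges to a minimal cone, of density $\theta_X(y)$ or
$\theta_X(\infty)$. So these numbers belong to the list in (ii).

\begin{lemma}\label{le:entire}
A nonempty minimal set $X$ in $\R^3$ with $\theta_X(\infty)\le\frac74$ is a
plane or a cone of type $\Y$.
\end{lemma}
\begin{proof}
If $\theta_X(y)=\theta_X(\infty)$ for some $y\in X$, we conclude by (i) and
(ii). Otherwise $\theta_X(\infty)=\frac32$ and $\theta_X(y)=1$ for all $y\in X$.
Then $X$ is a smooth surface without boundary, closed in $\R^3$, and
$r_k^{-1}X$ converges to a cone of type $\Y$ for some $r_k\to\infty$. Take a
circle whose axis is the spine of this cone. By (iii), for $k$ large it meets
$r_k^{-1}X$ transversally and in exactly three points. But the circle is
contractible in $\R^3$, so its intersection number modulo $2$ with this surface
is zero, a contradiction.
\end{proof}

\section{Two dimensional sliding minimal sets in a half space}

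In this section $X$ is a sliding minimal set in $\Omega$ with $L\subset X$, and
$\mu$ is the restriction of $\HH$ to $X\setminus L$. By Theorem \ref{thm:limit},
applied to a constant sequence, $X$ is rectifiable and $\mu(B(0,r))\le Cr^2$. We
denote by $\nu$ a unit normal to $X$ and by $\nabla$ the gradient along $X$.
Both are defined $\mu$-almost everywhere.

\begin{lemma}\label{le:push}
If $w:\Omega\to\R$ is Lipschitz, has compact support and vanishes on $L$, then
\begin{equation}\label{eq:first}
\int\langle e_3,\nabla w\rangle\,d\mu=0 .
\end{equation}
If $u:\Omega\to[0,\infty)$ is $\frac12$-Lipschitz and has compact support, then
\begin{equation}\label{eq:key}
\int_{\{z_3\le u\}}\nu_3^2\,d\mu\le\int|\nabla u|^2\,d\mu .
\end{equation}
\end{lemma}
\begin{proof}
Let $w$ be as in the statement, extended by $0$ below $L$, and suppose for the
moment that $z_3+w\ge0$ on $\Omega$. Then $\varphi_t(z)=z+tw(z)e_3$ is a sliding
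deformation. If $v_1,v_2$ is an orthonormal basis of the tangent plane, the
Jacobian of $\varphi_1$ along $X$ is
\begin{equation}\label{eq:jac}
J_w=\big|(v_1+\partial_{v_1}w\,e_3)\wedge(v_2+\partial_{v_2}w\,e_3)\big|
=\sqrt{(1+\langle e_3,\nabla w\rangle)^2+\nu_3^2|\nabla w|^2}.
\end{equation}

Let $B$ be an open ball that contains the support of $w$ and its image by
$\varphi_1$. Let $\chi$ be a Lipschitz function, positive on $B$ and zero
elsewhere. For $s>0$ the maps $(\id+ts\chi e_1)\circ\varphi_t$ form a sliding
deformation with $W_1=B$. Using the minimality of $X$ and letting $s\to0$, we
get $\HH(X\cap B)\le\HH(\varphi_1(X\cap B))$. The points where $z_3+w=0$ are
sent into $L\cap B$, which is already a part of $X\cap B$. We subtract
$\HH(L\cap B)$ from both sides and obtain, by the area formula,
\begin{equation}\label{eq:compare}
\mu(\{z_3+w=0\})\le\int_{\{z_3+w>0\}}(J_w-1)\,d\mu .
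\end{equation}

For a general $w$ we have $|w|\le\Lip(w)z_3$. So for $|t|$ small,
\eqref{eq:compare} applies to $tw$ and says that $\int(J_{tw}-1)\,d\mu\ge0$.
Differentiating at $t=0$ gives \eqref{eq:first}.

Now take $w=-\min\{z_3,u\}$, and put $A=\{z_3\le u\}=\{z_3+w=0\}$. Almost
everywhere on $A$ we have $\nabla w=-\nabla z_3$, hence
$\langle e_3,\nabla w\rangle=\nu_3^2-1$. Outside $A$ we have
$|\nabla w|=|\nabla u|\le\frac12$, hence
$J_w\le1+\langle e_3,\nabla w\rangle+|\nabla u|^2$ by \eqref{eq:jac}. Thus
\eqref{eq:compare} and then \eqref{eq:first} give
\[
\mu(A)\le\int_{\Omega\setminus A}\langle e_3,\nabla w\rangle\,d\mu
+\int|\nabla u|^2\,d\mu
=\int_A(1-\nu_3^2)\,d\mu+\int|\nabla u|^2\,d\mu .
\]
Since $\mu(A)<\infty$, this is \eqref{eq:key}.
\end{proof}

\begin{theorem}\label{thm:halfspace}
Every sliding minimal set $X$ in $\Omega$ that contains $L$ is a standard cone.
\end{theorem}
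\begin{proof}
Fix $T>0$. For $R$ large, apply \eqref{eq:key} to the function $u$ which equals
$T$ for $|z|\le R$, equals $T(2-\log|z|/\log R)$ for $R\le|z|\le R^2$, and
vanishes for $|z|\ge R^2$. Summing over dyadic annuli, we find
\[
\int_{B(0,R)\cap\{z_3\le T\}}\nu_3^2\,d\mu
\le\frac{T^2}{\log^2R}\int_{\{R\le|z|\le R^2\}}\frac{d\mu}{|z|^2}
\le\frac{CT^2}{\log R}.
\]
Letting $R$ and then $T$ tend to $\infty$, we get $\nu_3=0$ almost everywhere.

So $e_3$ is tangent to $X$ $\mu$-almost everywhere, and \eqref{eq:first} says
that $\partial_3\mu=0$ in the sense of distributions in $\{z_3>0\}$. Hence $\mu$
is invariant there under vertical translations. So is its support, which is
$X\setminus L$ because $X$ is reduced. That is, $X=L\cup(V\cap\Omega)$, where
$V=K\times\R$ and $K\subset\R^2$ is closed.

Suppose that $V\ne\emptyset$. It is minimal in $\R^3$, since any deformation can
be translated upwards until it takes place in $\{z_3>0\}$, where $V=X$. A limit
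of $r_k^{-1}V$ with $r_k\to\infty$ is invariant under vertical translations, so
it is not of type $\T$, and $\theta_V(\infty)\le\frac32$. By Lemma
\ref{le:entire}, $V$ is a plane or a cone of type $\Y$. As $V=K\times\R$, the
plane or the spine is vertical.
\end{proof}

\section{Reifenberg's theorem}

Let us recall the class $TG$ of \cite[Section 2]{DDT}, for two-dimensional sets
in $\R^3$. Fix a small $\tau_0\in(0,1)$. A \emph{net} is a finite union of arcs
of great circles of the unit sphere, of length at most $\pi$, with the following
properties. The arcs meet only at their ends, called vertices. Exactly three
arcs meet at each vertex, with pairwise angles larger than $\pi/2$. Distinct
vertices, and arcs with no common end, are at distance at least $\tau_0$. The
class $TG$ consists of the planes and the translates of cones over nets. (A net
with two vertices gives three half planes, called type G2 in \cite{DDT}; the
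other nets give type G3.)

\begin{theorem}[{\cite[Theorem 2.2]{DDT}}]\label{thm:DDT}
There are $\varepsilon_0,C>0$, depending only on $\tau_0$, with the following
property. Let $F\subset\R^3$ be compact, $0\in F$ and
$0<\varepsilon\le\varepsilon_0$. Suppose that for each ball
$B(y,r)\subset B(0,2)$ with $y\in F$, some $S\in TG$ contains $y$ and satisfies
$d_{y,r}(F,S)\le\varepsilon$. Then there are $X\in TG$ and an injective map
$f:B(0,3/2)\to B(0,2)$ such that, with $\alpha=C\varepsilon$,
\[
\begin{gathered}
B(0,1)\subset f(B(0,3/2)),\qquad F\cap B(0,1)\subset f(X\cap B(0,3/2))\subset F,\\
\|f-\id\|_\infty\le\alpha,\qquad
\frac{|z-y|^{1+\alpha}}{1+\alpha}\le|f(z)-f(y)|\le(1+\alpha)|z-y|^{\frac1{1+\alpha}}.
\end{gathered}
\]
\end{theorem}

We call \emph{model} any plane, any cone of type $\Y$, and any translate of a
standard cone. Two small adjustments are needed before we can use the theorem.
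Standard cones may have angles equal to $\pi/2$, and the theorem does not say
which element of $TG$ the set $X$ is.

\begin{lemma}\label{le:tilt}
Every model is a limit of elements of $TG$.
\end{lemma}
\begin{proof}
Planes and cones of type $\Y$ belong to $TG$. If the model is the union of $L$
and a vertical half plane, turn both halves of $L$ downwards by a small angle
$s$. The angles become $\frac\pi2+s$, $\frac\pi2+s$ and $\pi-2s$.

The remaining model is, up to translation, the cone over the six arcs that join
$a_0=e_3$ and three horizontal unit vectors $a_1,a_2,a_3$ at $120^\circ$.
Replace $a_j$ by $a_j\cos s-e_3\sin s$ for $j=1,2,3$. For small $s>0$ we then
have $\langle a_i,a_j\rangle<0$ whenever $i\ne j$. So distinct vertices, and
opposite arcs, are at distance at least $\sqrt2$. The cosine of the angle at
$a_i$ between the arcs to $a_j$ and $a_l$ has the sign of
$\langle a_j,a_l\rangle-\langle a_i,a_j\rangle\langle a_i,a_l\rangle$, which is
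negative. Thus we have a net.
\end{proof}

\begin{lemma}\label{le:TG}
Let $X_k\in TG$ meet $B(0,1)$. Along a subsequence, there are a closed set $X$
and homeomorphisms $\psi_k$ of $\R^3$ such that $\psi_k(0)\to0$,
$\Lip(\psi_k-\id)\to0$, and $\psi_k(X)=X_k$ in $B(0,1)$.
\end{lemma}
\begin{proof}
We first note a property of nets:
\begin{enumerate}
\item[$(*)$] if $p,p'$ lie on different arcs and $t=|p-p'|<\tau_0/6$, then these
arcs have a common end within $3t$ of $p$.
\end{enumerate}
Indeed the arcs have a common end $a$, and lie in two half planes which make an
obtuse angle along the line $\R a$. So $p$ is within $t$ of this line, and
$p,p'$ are both within $3t$ of $a$, or both within $3t$ of $-a$. In the second
case the other ends of the two arcs lie between these points and $-a$, so they
coincide.

Suppose that the centers of the $X_k$ tend to infinity. If $B(0,1)$ meets only
one face of $X_k$, then $X_k$ agrees with a plane in $B(0,1)$. If it meets two,
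then by $(*)$ an edge of $X_k$ passes at bounded distance from $0$, and for $k$
large $X_k$ agrees in $B(0,1)$ with the three half planes that extend the faces
along this edge. So in all cases we may assume that the centers converge. For
planes, we take rigid motions as $\psi_k$.

Otherwise, since the number of vertices is bounded, we may assume that the nets
have the same graph and that each arc converges. The limit arcs still satisfy
$(*)$, so they meet only at common ends. Let $X$ be the limit cone. Define
$\psi_k:X\to X_k$ on each face, in polar coordinates, by
$(r,\vartheta)\mapsto(r,\vartheta\ell_k/\ell)$, where $\ell$ and $\ell_k$ are
the lengths of the corresponding arcs. This map is onto. The difference
$\psi_k-\id$ tends to $0$ at the center, and its derivative along the faces
tends to $0$ uniformly. By $(*)$, any two points $z,y\in X$ are joined in $X$ by
a path of length at most $C|z-y|$. Hence $\Lip(\psi_k-\id)\to0$ on $X$. We
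extend $\psi_k-\id$ to $\R^3$ by Kirszbraun's theorem. As soon as its Lipschitz
constant is less than $1$, $\psi_k$ is a homeomorphism of $\R^3$.
\end{proof}

\begin{corollary}\label{co:param}
Let $E_k\ni0$ be closed sets that converge to $Z$, and let
$\varepsilon_k\to0$ be positive. Suppose that for $y\in E_k\cap B(0,2)$ and
$0<r\le4$ there is a model $S\ni y$ with $d_{y,r}(E_k,S)\le\varepsilon_k$. Then,
along a subsequence, there are $\alpha_k\to0^+$, $\lambda_k\to1$ and maps
$g_k:B(0,3/4)\to B(0,1)$, tending uniformly to the identity, such that
\begin{equation}\label{eq:param}
\begin{gathered}
\lambda_k^{-1}|z-y|^{1+\alpha_k}\le|g_k(z)-g_k(y)|\le\lambda_k|z-y|^{\frac1{1+\alpha_k}},\\
B(0,1/2)\subset g_k(B(0,3/4)),\qquad g_k^{-1}(E_k)=Z\cap B(0,3/4).
\end{gathered}
\end{equation}
\end{corollary}
\begin{proof}
Let $y\in E_k$ and $B(y,r)\subset B(0,2)$. Take the model given for the radius
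$2r$, approximate it by Lemma \ref{le:tilt}, and translate the result slightly
so that it contains $y$. We get $S\in TG$ with
$d_{y,r}(E_k,S)\le3\varepsilon_k$. So for $k$ large Theorem \ref{thm:DDT}
applies to $E_k\cap\overline B(0,10)$, and gives $X_k$, $f_k$ and
$\alpha_k\to0$. Each point of $E_k\cap B(0,1)$ is within $\alpha_k$ of $X_k$,
and each point of $X_k\cap B(0,1)$ is within $\alpha_k$ of $E_k$. Therefore
Lemma \ref{le:TG} applies, and its set $X$ agrees with $Z$ in $B(0,1)$.

Put $g_k=f_k\circ\psi_k$ on $B(0,3/4)$. For $k$ large, both $\psi_k$ and $g_k$
send this ball into $B(0,1)$. Since $f_k$ is injective, $g_k(z)\in E_k$ if and
only if $\psi_k(z)\in X_k$, that is, if and only if $z\in Z$. The other
properties follow from those of $f_k$, because $\psi_k$ is onto, tends locally
uniformly to the identity, and has biLipschitz constant tending to $1$.
\end{proof}

\section{Regularity of sliding almost minimal sets I}

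Let $\Sigma$ and $E$ be as in Theorem \ref{mainthm}, with $x=0$. In this section
we show that $E$ is close to a model in every small ball centered on $E$ near
$0$. We put $d(y)=\dist(y,\partial\Sigma)$.

\begin{lemma}\label{le:blowup}
Let $y_k\in E$ tend to $0$ and let $r_k\to0$. A subsequence of
$r_k^{-1}(E-y_k)$ converges to a set $X\ni0$, and satisfies \eqref{eq:measure}.
Moreover:
\begin{enumerate}
\item[(a)] if $d(y_k)/r_k\to\infty$, then $X$ is minimal in $\R^3$;
\item[(b)] if $y_k\in\partial\Sigma$, then $X$ is sliding minimal in $\Omega$
and is a standard cone;
\item[(c)] if $d(y_k)/r_k\to t<\infty$, then $X+te_3$ is a standard cone.
\end{enumerate}
\end{lemma}
\begin{proof}
Near $0$ we have $\Sigma=\{z_3\ge\gamma(z_1,z_2)\}$, where $\gamma\in C^1(\R^2)$
vanishes at $0$ together with its derivative. Let $G=\id$ and $D=\R^3$ in case
(a), and let $G(z)=z-\gamma(z_1,z_2)e_3$ and $D=\Omega$ in case (b). Put
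$G_k=r_k^{-1}(G-G(y_k))$ and $X_k=G_k(E)$. The maps $z\mapsto G_k(y_k+r_kz)$
tend to the identity in $C^1$ on bounded sets. So it is enough to prove the
lemma for $X_k$.

Fix $R$. For $k$ large, $\partial D\subset X_k\subset D$ in $B(0,R)$, and
$r_k^{-1}G_k^{-1}$ is $\lambda_k$-biLipschitz on this ball, with
$\lambda_k\to1$. Let $\varphi_t$ be a $\delta$-sliding-deformation for $D$ in
$B(0,R)$; we may assume $\delta\le2R$. Then $G_k^{-1}\circ\varphi_t\circ G_k$,
extended by the identity, is a $\lambda_kr_k\delta$-sliding-deformation for
$\Sigma$ in $U$. Hence
\[
\HH(X_k\cap W_1)\le\lambda_k^4\,\HH(\varphi_1(X_k\cap W_1))
+\lambda_k^4\,h(2R\lambda_kr_k)\,\delta^2 .
\]
This gives \eqref{eq:quasi}, so Theorem \ref{thm:limit} applies. In case (b) the
limit contains $L$, and is a standard cone by Theorem \ref{thm:halfspace}.

In case (c), let $y_k'\in\partial\Sigma\subset E$ be a point nearest to $y_k$.
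Then $(y_k-y_k')/r_k\to te_3$, and we apply (b) to $y_k'$. Finally, any sequence
has a subsequence in case (a) or (c).
\end{proof}

\begin{lemma}\label{le:density}
If $y\in E$ is close enough to $0$, then $\theta_E(y,r)<\frac74$ for
$0<r\le d(y)/2$.
\end{lemma}
\begin{proof}
Suppose that this fails at points $y_k\to0$. Let $r_k$ be the supremum of the
radii $r\le d(y_k)/2$ with $\theta_E(y_k,r)\ge\frac74$. Then
$\theta_E(y_k,r_k)\ge\frac74$ as well, and $r_k\to0$. We may assume that
$d(y_k)/r_k\to t\in[2,\infty]$, and take $X$ as in Lemma \ref{le:blowup}. By
\eqref{eq:measure},
\begin{equation}\label{eq:big}
\HH(X\cap\overline B(0,1))\ge\tfrac74\pi .
\end{equation}
If $t<\infty$, then by (c) the set $X$ agrees in $B(0,2)$ with a plane or a cone
of type $\Y$. If $t=\infty$, then $X$ is minimal, and the choice of $r_k$ and
\eqref{eq:measure} give $\theta_X(0,R)\le\frac74$ for all $R>1$. By Lemma
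\ref{le:entire}, $X$ is again a plane or a cone of type $\Y$. But the density
ratios of these sets are at most $\frac32$, by Theorem \ref{thm:interior}(i).
This contradicts \eqref{eq:big}.
\end{proof}

\begin{proposition}\label{prop:approx}
For each $\varepsilon>0$ there is $\eta>0$ such that, for $y\in E\cap B(0,\eta)$
and $0<r\le\eta$, some model $S\ni y$ satisfies $d_{y,r}(E,S)\le\varepsilon$.
\end{proposition}
\begin{proof}
Suppose that this fails for $y_k\to0$ and $r_k\to0$. Passing to a subsequence,
we are in case (a) or (c) of Lemma \ref{le:blowup}. In case (c) the limit $X$ is
a model. In case (a), Lemma \ref{le:density} and \eqref{eq:measure} give
$\theta_X(\infty)\le\frac74$, so $X$ is a model by Lemma \ref{le:entire}. Then
$S_k=y_k+r_kX$ is a model through $y_k$ and $d_{y_k,r_k}(E,S_k)\to0$, a
contradiction.
\end{proof}

\section{Regularity of sliding almost minimal sets II}

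It remains to choose the cone, and to check that the parameterization respects
the boundary. The second point will be automatic, because $E$ contains
$\partial\Sigma$.

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Lemma \ref{le:blowup}(b), $r_k^{-1}E$ converges to a standard cone $X$ for
some $r_k\to0$. Near $0$, $X$ agrees with a standard cone $Z$ centered at $0$,
so $jX\to Z$ as $j\to\infty$. A diagonal argument gives $\rho_k\to0$ such that
$E_k=\rho_k^{-1}E$ converges to $Z$. By Lemma \ref{le:blowup}(b) again, $Z$ is
sliding minimal in $\Omega$. By Proposition \ref{prop:approx}, Corollary
\ref{co:param} applies to the sets $E_k$ (they are closed in $\rho_k^{-1}U$,
which is all that matters). Let $g_k$ be the resulting maps on $B=B(0,3/4)$.

Put $\Sigma_k=\rho_k^{-1}\Sigma$. In $B(0,1)$ this is the region above a graph
which tends uniformly to $L$. The components of $B\setminus Z$ are the lower
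half ball $B\setminus\Omega$ and at most three upper components. By
\eqref{eq:param}, the image of each component under $g_k$ is a connected set
which misses $E_k$, and hence misses $\partial\Sigma_k$. So it lies either in
$\Sigma_k$ or outside $\Sigma_k$. Fix one point in each component. Since
$g_k\to\id$, these points show that for $k$ large the upper components are sent
into $\Sigma_k$, and $B\setminus\Omega$ is sent outside $\Sigma_k$. The upper
components are dense in $B\cap\Omega$, and $B\cap L$ lies in the closure of
$B\setminus\Omega$. By continuity,
\begin{equation}\label{eq:sides}
g_k^{-1}(\Sigma_k)=B\cap\Omega,\qquad g_k(B\cap L)\subset\partial\Sigma_k .
\end{equation}

Fix $k$ so large that, in addition, $\rho_k<2/3$, $\alpha_k\le\tau$,
$\lambda_k\le1+\tau$ and $\|g_k-\id\|_\infty\le\tau/2$. Put
\[
\rho=\rho_k/2,\qquad\phi(z)=\rho_k\,g_k(z/\rho_k)\quad
\text{for }z\in B(0,3\rho/2)\cap\Omega .
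\]
The first, third and fourth lines of \eqref{eq:main} follow from
\eqref{eq:param} and \eqref{eq:sides} by scaling. Since $\rho_k<1$, the H\"older
inequalities in \eqref{eq:param} remain true for $\phi$. They imply the second
line of \eqref{eq:main}, because $|z-y|\le3\rho<1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Allard} W. K. Allard, \emph{On the first variation of a varifold},
Ann. of Math. (2) 95 (1972), 417--491.

\bibitem{BL} M. Badger and S. Lewis, \emph{Local set approximation:
Mattila--Vuorinen type sets, Reifenberg type sets, and tangent sets}, Forum
Math. Sigma 3 (2015), e24.

\bibitem{Brakke} K. A. Brakke, \emph{Minimal cones on hypercubes}, J. Geom.
Anal. 1 (1991), 329--338.

\bibitem{Cavallotto} E. Cavallotto, \emph{Sliding minimal cones in the
3-dimensional half-space}, arXiv:1807.09598.

\bibitem{DavidHolder} G. David, \emph{H\"older regularity of two-dimensional
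almost-minimal sets in $\R^n$}, Ann. Fac. Sci. Toulouse Math. (6) 18 (2009),
65--246; arXiv:0806.1645.

\bibitem{DavidSliding} G. David, \emph{Local regularity properties of almost-
and quasiminimal sets with a sliding boundary condition}, Ast\'erisque 411
(2019). Statements are numbered as in arXiv:1401.1179.

\bibitem{DDT} G. David, T. De Pauw and T. Toro, \emph{A generalization of
Reifenberg's theorem in $\R^3$}, Geom. Funct. Anal. 18 (2008), 1168--1235.
Statements are numbered as in arXiv:math/0607441.

\bibitem{DG} C. De Lellis and F. Glaudo, \emph{Boundary Plateau laws I} and
\emph{II}, arXiv:2610.37559 and arXiv:2610.37560.

\bibitem{Fang} Y. Fang, \emph{H\"older regularity at the boundary of
two-dimensional sliding almost minimal sets}, arXiv:1504.03861.

\bibitem{FangC1} Y. Fang, \emph{Local $C^{1,\beta}$-regularity at the boundary
of two dimensional sliding almost minimal sets in $\R^3$}, arXiv:1611.01343.

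\bibitem{Liang} X. Liang, \emph{Global regularity for minimal sets near a $\T$
set and counterexamples}, arXiv:1112.3565.

\bibitem{Preiss} D. Preiss, \emph{Geometry of measures in $\R^n$: distribution,
rectifiability, and densities}, Ann. of Math. (2) 125 (1987), 537--643.

\bibitem{SV} O. Savin and E. Valdinoci, \emph{Some monotonicity results for
minimizers in the calculus of variations}, J. Funct. Anal. 264 (2013),
2469--2496.

\bibitem{Taylor} J. E. Taylor, \emph{The structure of singularities in
soap-bubble-like and soap-film-like minimal surfaces}, Ann. of Math. (2) 103
(1976), 489--539.

\end{thebibliography}
\end{document}
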